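\documentclass[10pt]{article}
\usepackage[left=28mm,right=28mm,top=30mm,bottom=30mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Nak}{\operatorname{Nak}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}

\title{Ringel self-duality of gentle and Nakayama algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

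\begin{document}
\maketitle

\begin{abstract}
It is an open problem to decide which quasi-hereditary algebras are Ringel self-dual. We solve this problem for gentle algebras and for Nakayama algebras over an algebraically closed field.

Quasi-hereditary gentle algebras are shown to be in bijection with acyclic gentle bound quivers whose arrows have degree $0$ or $1$. Under this bijection, Ringel duality reverses the arrows, exchanges relations with non-relations, and exchanges the two degrees. As a consequence, a connected Ringel self-dual gentle algebra with $n$ simple modules and $a$ arrows exists if and only if $n-1\leq a\leq 2n-2$, the number $a$ is even, and $4$ divides $a$ when $n$ is odd. We also determine the derived equivalence classes of gentle algebras with one cycle that contain a Ringel self-dual algebra. The connected non-simple Ringel self-dual Nakayama algebras are exactly the alternating cyclic gluings of a sequence of linear Nakayama algebras that is invariant under an odd shift.
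\end{abstract}

\section{Introduction}

Nakayama algebras and gentle algebras are two standard testing grounds for homological questions. An algebra is a \emph{Nakayama algebra} if all its indecomposable modules are uniserial. Gentle algebras arose in the study of iterated tilted algebras of types $A$ and $\widetilde A$ \cite{AS}. They are closed under derived equivalence \cite{SZ}, and outside Dynkin type they account for all algebras with discrete derived category \cite{Vo,BGS}. Their derived categories are modelled by marked surfaces \cite{HKK,LP,OPS}.

Quasi-hereditary algebras were introduced by Cline, Parshall and Scott \cite{CPS}. Ringel \cite{Ri} attached to each of them a tilting module whose endomorphism algebra, the \emph{Ringel dual}, is again quasi-hereditary. An algebra is \emph{Ringel self-dual} if some Morita equivalence with its Ringel dual preserves standard modules. This happens for the Schur algebras $S(n,r)$ with $n\geq r$ \cite{Do} and for the blocks of category $\mathcal O$ \cite{So}. In general, deciding which algebras are Ringel self-dual is open; see the introduction of \cite{BCKK}.

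Quasi-hereditary structures on Nakayama algebras and on monomial algebras were studied in \cite{UY,GS}, and Ringel duals of dual extension algebras in \cite{DX}. The closest earlier result on self-duality is due to Cruz \cite{Cr}. He showed that the Dynkin diagrams carrying a Ringel self-dual path algebra are $A_{4t+1}$ and $D_{2m}$, and that no connected non-simple hereditary Nakayama algebra is Ringel self-dual. Here we allow relations and oriented cycles, and we put no restriction on the representation type.
\begin{enumerate}[(Q)]
\item Which quasi-hereditary gentle algebras, and which quasi-hereditary Nakayama algebras, are Ringel self-dual?
\end{enumerate}

We answer both parts of this question. A \emph{diagram} is a gentle bound quiver $\Gamma$ without oriented cycles in which every arrow has a degree $d\in\{0,1\}$. Its \emph{dual} $\Gamma^*$ is obtained by reversing the arrows, exchanging relations with non-relations among the paths of length two, and replacing $d$ by $1-d$.

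\begin{thmintro}[see Subsection \ref{proofA}]\label{thmA}
For every quasi-hereditary gentle algebra $A$, the Ext-algebra of the standard modules is the graded algebra of a unique diagram $\Gamma(A)$. The following assertions hold.
\begin{enumerate}[(1)]
\item The map $A\mapsto\Gamma(A)$ is a bijection from equivalence classes of quasi-hereditary gentle algebras to isomorphism classes of diagrams.
\item The diagram of the Ringel dual of $A$ is $\Gamma(A)^*$.
\item The algebra $A$ is Ringel self-dual if and only if $\Gamma(A)\cong\Gamma(A)^*$.
\end{enumerate}
\end{thmintro}

The bijection and its inverse are given by one rewriting rule, \eqref{rule} below, applied once at each vertex. In particular, self-duality can be decided without computing any module.

Two known ideas enter the proof. One is that Ringel duality is a Koszul duality between exceptional sequences \cite{BK,BB}. The other is the sliding of arcs on a marked surface \cite{HKK,LP}. Chang and Schroll \cite{CS} described the full exceptional sequences over a gentle algebra, and their duals, by dissections of this surface. We prove the form of sliding that we need algebraically.

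For Nakayama algebras the answer is a list. Let $B_1,\dots,B_{2s}$, $s\geq1$, be connected non-simple Nakayama algebras with linear quivers, indexed modulo $2s$. Identify the last vertex of $B_i$ with the first vertex of $B_{i+1}$ and keep all relations. For odd $i$, declare in addition that the path of length two through this junction is zero. Order the vertices so that they decrease along $B_i$ for odd $i$ and increase along $B_i$ for even $i$. We denote the result by $\Nak(B_1,\dots,B_{2s})$.

\begin{thmintro}[see Subsection \ref{nakayama}]\label{thmB}
The algebra $\Nak(B_1,\dots,B_{2s})$ is quasi-hereditary. A connected non-simple quasi-hereditary Nakayama algebra is Ringel self-dual if and only if it is equivalent to such an algebra with $B_{i+t}\cong B_i$ for some odd $t$ and all $i$.
\end{thmintro}

So these algebras have a cyclic quiver and an even number of simple modules. For gentle algebras the numerical restrictions are as follows.

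\begin{thmintro}[see Subsection \ref{constructions}]\label{thmC}
There is a connected Ringel self-dual gentle algebra with $n$ simple modules and $a$ arrows if and only if $n-1\leq a\leq 2n-2$, the number $a$ is even, and $4\mid a$ when $n$ is odd.
\end{thmintro}

For $a=n-1$ the condition reads $n\equiv1 \pmod 4$, which is the condition found in \cite{Cr} for path algebras of type $A$. For $a=n$ we determine the derived equivalence classes that occur. Let $\Lambda(r,s,t)$, with $1\leq r\leq s$ and $t\geq0$, be the derived discrete algebra of \cite{BGS}. It is given by an oriented cycle of length $s$ with $r$ consecutive zero relations, and a tail of length $t$. Write $v_2$ for the $2$-adic valuation, with $v_2(0)=\infty$.

\begin{thmintro}[see Subsection \ref{constructions}]\label{thmD}
A connected gentle algebra with as many arrows as vertices is derived equivalent to a Ringel self-dual algebra if and only if it is derived equivalent to some $\Lambda(r,s,t)$ with $v_2(r)<\min\{v_2(s),v_2(t)\}$.
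\end{thmintro}

Section \ref{prelim} fixes the notation and recalls the results that we use. Section \ref{standard} constructs the diagram of a quasi-hereditary gentle algebra and proves Theorem \ref{thmA}. Section \ref{applications} treats Nakayama algebras, and then gives the obstructions and constructions that prove Theorems \ref{thmC} and \ref{thmD}.

\section{Preliminaries}\label{prelim}

The field $k$ is algebraically closed. Algebras are basic and finite-dimensional, and modules are finitely generated left modules. We write $S(v)$, $P(v)$ and $I(v)$ for the simple, indecomposable projective and indecomposable injective modules at a vertex $v$. In the bounded derived category $D^b(A)$ we put $\Hom^*(X,Y)=\bigoplus_i\Hom(X,Y[i])$.

\subsection{Quasi-hereditary algebras and Ringel duality}

The order of a quasi-hereditary algebra can be refined to a total order without changing the standard modules. So let the vertices be $1<\dots<n$. Put
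\[
A_j=A/A(e_{j+1}+\dots+e_n)A,\qquad P_j(v)=A_je_v,\qquad \Delta(j)=P_j(j).
\]
The modules $\Delta(j)$ are the \emph{standard modules}. The \emph{costandard modules} $\nabla(j)$ are defined dually, and $\mathcal F(\Delta)$ is the extension closure of the standard modules. We use the following facts from \cite{CPS,DR1,DR2,Ri}. In (Q2)--(Q4), $A$ is quasi-hereditary.

\begin{enumerate}[(Q1)]
\item The algebra $A$ is quasi-hereditary if and only if, for every $j$, we have $e_jA_je_j=k$ and the multiplication $A_je_j\otimes_ke_jA_j\to A_j$ is injective. In this case the kernel of $P_j(v)\to P_{j-1}(v)$ lies in $\add\Delta(j)$.
\item The standard modules generate $D^b(A)$, and $\Hom^*(\Delta(j),M)=0$ for every $A_{j-1}$-module $M$. The space $\Hom^*(\Delta(i),\nabla(j))$ is $k$ in degree zero if $i=j$, and is zero otherwise.
\item The projective modules are the Ext-projective objects of $\mathcal F(\Delta)$.
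\item The characteristic tilting module is $T=\bigoplus_vT(v)$. Here $T(v)$ is indecomposable, has $\Delta(v)$ as a submodule and $\nabla(v)$ as a quotient, and $[T(v):S(v)]=1$. The Ringel dual $R=\End_A(T)^{op}$ is quasi-hereditary for the opposite order. The equivalence $\RHom(T,-)\colon D^b(A)\to D^b(R)$ sends $\nabla(v)$ to $\Delta_R(v)$.
\end{enumerate}

Two quasi-hereditary algebras are \emph{equivalent} if some Morita equivalence between them matches their standard modules. Thus $A$ is Ringel self-dual when it is equivalent to $R$.

\subsection{Gentle algebras and word systems}

\begin{Def}
A \emph{word system} $W$ on a finite set $V$ is a finite multiset of words in the alphabet $V$ in which every letter occurs exactly twice in total, together with an integer degree for each pair of consecutive positions. Empty words are ignored.
\end{Def}

For a position $x$, let $\bar x$ be the other position carrying the same letter. A \emph{segment} is a pair $(x,y)$ of positions $x<y$ in one word. It is an \emph{arrow} if $x$ and $y$ are consecutive. The degree of a segment is the sum of the degrees of its arrows. The letters and arrows form the quiver of $W$.

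The graded category $kW$ has object set $V$. A basis of its morphisms consists of the identities and the segments, where $(x,y)$ goes from the letter at $x$ to the letter at $y$. We have $(y,z)\circ(x,y)=(x,z)$, and all other products of segments are zero.

Word systems are a way of writing graded gentle bound quivers. The words are the maximal non-zero paths of positive length, padded with one-letter words. Thus $A$ is gentle if and only if the category formed by the modules $P(v)$ is isomorphic to some $kW$ with all degrees zero. A diagram is a word system with acyclic quiver and all arrows of degree $0$ or $1$.

\begin{Lemma}\label{reconstruct}
The graded category $kW$ determines $W$.
\end{Lemma}
\begin{proof}
Fix letters $v_0,\dots,v_r$ and degrees $d_1,\dots,d_r$, with $r\geq1$. The number of segments that read these letters and degrees is the rank of the composition map
\[
\bigotimes_{i=1}^r(\rad/\rad^2)(v_{i-1},v_i)^{d_i}\longrightarrow(\rad^r/\rad^{r+1})(v_0,v_r).
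\]
By descending induction on the length, these numbers determine the words with at least two letters. The one-letter words are then determined, since each letter occurs twice.
\end{proof}

\subsection{Slots and the Avella-Alaminos--Geiss invariant}\label{slots}

Give every position $x$ an \emph{in-slot} $i_x$ and an \emph{out-slot} $o_x$. An arrow $(x,y)$ of degree $d$ occupies $o_x$ and $i_y$. We give $i_y$ the \emph{weight} $d$ and $o_x$ the weight $1-d$. The remaining slots are \emph{free} and have weight $0$.

Let $\iota$ exchange the two slots of each arrow and fix the free slots. Let $\rho$ permute the four slots of each letter cyclically:
\[
i_x\mapsto o_x\mapsto i_{\bar x}\mapsto o_{\bar x}\mapsto i_x.
\]
These data determine $W$. Conversely, take an acyclic quiver with at most two arrows starting and at most two arrows ending at each vertex. Any distribution of its arrows over slots, with degrees in $\{0,1\}$, defines a diagram. The dual diagram $\Gamma^*$ is obtained by exchanging in-slots with out-slots while keeping $\rho$, $\iota$ and the weights.

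The cycles of $\iota\rho$ are the \emph{faces} of $W$. The map $\iota\rho$ changes the type of a slot exactly when the image is free. Hence free in-slots and free out-slots alternate along a face. To a face we attach the pair $(m,\ell)$, where $2m$ is its number of free slots and $\ell$ is its total weight. Let $\phi(W)$ be the multiset of these pairs.

The first out-slot after $o_x$ in its face is $o_{\sigma(x)}$, where $\sigma(x)$ is the cyclic predecessor of $\bar x$ in its word. If an arrow of degree $d$ ends at $\bar x$, then the step $x\mapsto\sigma(x)$ has weight $1-d$. If $\bar x$ begins a word, then the step passes one free in-slot, and its weight is the degree of that whole word.

When all degrees are zero, $\phi$ is the invariant of Avella-Alaminos and Geiss. We need the following results.

\begin{enumerate}[(G1)]
\item An algebra derived equivalent to a gentle algebra is gentle \cite{SZ}.
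\item The multiset $\phi$, and hence the number of arrows, is a derived invariant of gentle algebras. It is a complete derived invariant of connected gentle algebras with at most one cycle \cite{AG}.
\item A connected gentle algebra with one cycle is derived equivalent to a path algebra of type $\widetilde A_{p,q}$ or to some $\Lambda(r,s,t)$ \cite{AS,Vo,BGS}. Their invariants are $\{(p,p),(q,q)\}$ and $\{(r+t,t),(s-r,s)\}$, respectively \cite{AG}.
\end{enumerate}

\section{Standard modules over gentle algebras}\label{standard}

We say that a family $(X_v)_{v\in V}$ in $D^b(A)$ \emph{has type $W$} if the dg category with morphism complexes $\RHom(X_v,X_w)$ is quasi-equivalent to $kW$ with zero differential, with $X_v$ corresponding to $v$. Our aim is to pass from the projective modules to the standard modules through families of this kind.

\subsection{Sliding}

The following lemma is an algebraic form of the arc slide of \cite{HKK}.

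\begin{Lemma}\label{slide}
Let $(X_u)_{u\in V}$ have type $W$. Let $\beta=(g,h)$ be an arrow of degree zero from $w$ to $v\neq w$, and assume that $g$ and $\bar g$ lie in different words. Define $W'$ by moving the position $h$ to the place immediately before $\bar g$. The new arrow $(h,\bar g)$ has degree one, and segments between unmoved positions keep their degrees. The following assertions hold.
\begin{enumerate}[(a)]
\item Replacing $X_v$ by the cone $Y$ of $\beta$ gives a family of type $W'$.
\item $\phi(W')=\phi(W)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) We may work with twisted complexes over $kW$, so that $Y=X_w[1]\oplus X_v$ with differential $\beta$. Let $\mathcal D$ be the dg category on $Y$ and the $X_u$ with $u\neq v$. Write $g'$ and $\bar g'$ for the copies of $g$ and $\bar g$ belonging to the summand $X_w[1]$.

A basis of $\mathcal D$ consists of the segments (whose ends may now be $g'$ or $\bar g'$), the identities of the objects, the projection $\id_{X_v}$ of $Y$, and the shifted identities $\alpha\colon X_w[1]\to X_w$ and $\gamma\colon X_w\to X_w[1]$. The last two have degrees $1$ and $-1$. Up to signs, the differential is
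\[
(s,g')\mapsto(s,h)\ \ (s<g),\qquad (h,t)\mapsto(g',t)\ \ (t>h),\qquad \gamma\mapsto(g,h),\qquad \id_{X_v}\mapsto(g',h),
\]
and it vanishes on the other basis elements.

Let $\mathcal S$ be spanned by the identities of the objects, by $\alpha$, and by the segments with neither end in $\{g',h\}$. Let $\mathcal N$ be spanned by the $(h,t)$ and $(g',t)$ with $t>h$. Then $\mathcal N$ is acyclic, and so is the span of the basis elements outside $\mathcal S\oplus\mathcal N$.

The non-zero products of $\alpha$ with segments in $\mathcal S\oplus\mathcal N$ are
\[
\alpha\circ(s,\bar g')=(s,\bar g),\qquad(\bar g,t)\circ\alpha=(\bar g',t),\qquad(g,t)\circ\alpha=(g',t)\in\mathcal N.
\]
Moreover, no segment in $\mathcal S\oplus\mathcal N$ ends at $g'$ or $h$. Hence $\mathcal S\oplus\mathcal N$ is a dg subcategory and $\mathcal N$ is a dg ideal in it. We obtain quasi-equivalences
\[
\mathcal D\longleftarrow\mathcal S\oplus\mathcal N\longrightarrow(\mathcal S\oplus\mathcal N)/\mathcal N.
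\]
The right-hand side is $kW'$, with $\bar g'$ as the moved position and $\alpha$ as the new arrow.

(b) In $W$, let $t$ be the cyclic successor of $h$ and $s$ the cyclic predecessor of $\bar g$. The only change in $\sigma$ is that
\[
\bar t\mapsto h,\quad\bar h\mapsto g\mapsto s\qquad\text{become}\qquad\bar t\mapsto g\mapsto h,\quad\bar h\mapsto s.
\]
The new step $\bar t\mapsto g$ has the weight of the old step $\bar t\mapsto h$, and the new step $g\mapsto h$ has weight $0$. The old step $\bar h\mapsto g$ has weight $1$, and the new step $\bar h\mapsto s$ weighs one more than the old step $g\mapsto s$. So the routes from $\bar t$ to $h$ and from $\bar h$ to $s$ keep their weights. They also keep their numbers of free in-slots.
\end{proof}

\subsection{The diagram of a quasi-hereditary gentle algebra}

Let $V=\{1,\dots,n\}$ and $0\leq j\leq n$. A word system is \emph{at stage $j$} if all its arrows have degree $0$ or $1$ and every word has the form $uf$, where
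\begin{itemize}
\item $u$ is a word in the letters $\leq j$ with all degrees zero, and
\item $f$ is a strictly increasing word in the letters $>j$.
\end{itemize}
Either part may be empty. The prefixes $u$ form a word system on $\{1,\dots,j\}$. A system at stage $n$ describes a gentle algebra, and a system at stage $0$ is a diagram.

The passage from stage $j$ to stage $j-1$ is the following replacement of two words:
\begin{equation}\label{rule}
p\,j\,q\,f,\quad p'\,j\,q'\,f'\qquad\longleftrightarrow\qquad p\,q'\,j\,f,\quad p'\,q\,j\,f'.
\end{equation}
Here $p,q,p',q'$ are words in the letters $<j$, and we require that
\begin{equation}\label{heredity}
p\text{ or }q'\text{ is empty},\qquad p'\text{ or }q\text{ is empty}.
\end{equation}
On the right, an arrow ending at $j$ has degree $0$ if it comes from $p$ or $p'$, and degree $1$ if it comes from $q$ or $q'$. Each arrow ending at a position of $f$ or $f'$ keeps its degree.

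Consider the algebra described by the prefixes at stage $j$. The first condition of (Q1) at $j$ says that the two occurrences of $j$ lie in different words, so that we have two words as on the left of \eqref{rule}. The second condition is then equivalent to \eqref{heredity}. Indeed, \eqref{heredity} says that no product of a segment ending at $j$ with a segment starting at $j$ vanishes, and the non-zero products of basis elements through $j$ are distinct basis elements. This is a special case of the criterion in \cite{GS}.

\begin{Prop}\label{forward}
Let $A$ be a quasi-hereditary gentle algebra with word system $W_n$. Then \eqref{rule} can be applied from left to right for $j=n,\dots,1$, giving systems $W_{n-1},\dots,W_0$. The family
\[
P_j(1),\dots,P_j(j),\Delta(j+1),\dots,\Delta(n)
\]
has type $W_j$. In particular, the standard modules have type $\Gamma(A):=W_0$.

The diagram $\Gamma(A)$ has the same number of arrows and the same invariant $\phi$ as $A$. It is connected if and only if $A$ is.
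\end{Prop}
\begin{proof}
The claim on the type holds for $j=n$. Assume that it holds for $j$ and that $W_j$ is at stage $j$. The prefixes of $W_j$ describe the morphisms between the $P_j(v)$, so they form a word system for $A_j$. By (Q1), the rule \eqref{rule} applies.

Use Lemma \ref{slide} with $w=j$ to move the positions of $q$, from first to last, and then those of $q'$. Each moved position is joined to the following $j$ by a segment of degree one. So the moved words keep their order and have internal degrees zero. The resulting system is $W_{j-1}$.

Let $X_v$, $v<j$, be the new objects. Each comes with a morphism $P_j(v)\to X_v$ whose cone lies in the triangulated subcategory generated by $\Delta(j)$. Also $\Hom^*(\Delta(j),X_v)=0$, since $W_{j-1}$ has no segment from $j$ to $v$. These two properties determine $X_v$ up to isomorphism. By (Q1) and (Q2) the module $P_{j-1}(v)$ has both, so $X_v\cong P_{j-1}(v)$. This completes the induction.

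The rule redistributes letters between two words that share the letter $j$. It therefore preserves connectedness and the number of arrows. It preserves $\phi$ by Lemma \ref{slide}(b).
\end{proof}

\begin{Prop}\label{backward}
Every diagram $\Gamma$ is $\Gamma(A)$ for a quasi-hereditary gentle algebra $A=A(\Gamma)$.
\end{Prop}
\begin{proof}
Number the vertices so that they increase along the arrows, and put $W_0=\Gamma$. In a system at stage $j-1$, the letter $j$ occurs in two different words $u\,j\,f$ and $u'j\,f'$. If $u$ is non-empty, the degree of the arrow from $u$ to $j$ decides whether $u$ plays the role of $p$ or of $q'$. The same holds for $u'$. So \eqref{rule} can be applied from right to left, and it gives a system at stage $j$.

Let $A$ be the gentle algebra described by $W_n$, and let $U_j$ be the system of prefixes of $W_j$. Factoring out the object $j$ from $kU_j$ cuts its two words into $p,q,p',q'$. By \eqref{heredity} the result is $kU_{j-1}$. Hence $U_j$ describes $A_j$, and (Q1) holds for every $j$. The procedure of Proposition \ref{forward} retraces our steps.
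\end{proof}

\subsection{Proof of Theorem \ref{thmA}}\label{proofA}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{forward}, the spaces $\Ext^*_A(\Delta(v),\Delta(w))$ form the graded category $k\Gamma(A)$. By Lemma \ref{reconstruct}, the diagram is unique and depends only on the equivalence class of $A$.

Put $\Gamma=\Gamma(A)$. The standard modules generate $D^b(A)$ and have type $\Gamma$. So there is a triangle equivalence
\begin{equation}\label{equivalence}
D^b(A)\simeq\per k\Gamma
\end{equation}
sending $\Delta(v)$ to the representable dg module $k\Gamma(-,v)$; see \cite{Ke}.

(1) Surjectivity is Proposition \ref{backward}. Suppose that $\Gamma(A)\cong\Gamma(A')$. Then \eqref{equivalence} gives a triangle equivalence $F\colon D^b(A)\to D^b(A')$ matching the standard modules. It restricts to an exact equivalence between their extension closures. By (Q3), $FA$ is a projective generator. The resulting Morita equivalence matches the standard modules, because $\Hom_{A'}(FA,F\Delta(v))\cong\Delta(v)$.

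(2) The category $k\Gamma$ is directed, so its simple modules $L_v$ are perfect. They form the dual of the full exceptional sequence of representable modules. This dual sequence is unique up to isomorphism, so (Q2) shows that \eqref{equivalence} sends $\nabla(v)$ to $L_v$.

The Ext-algebra of the simple modules over a quadratic monomial algebra has a basis indexed by the paths all of whose subpaths of length two are relations. Up to sign, the product is concatenation if this gives another such path, and is zero otherwise \cite{GZ}. An arrow $v\to w$ of degree $d$ contributes the summand $k\Gamma(-,v)[-d]$ to the first term after $k\Gamma(-,w)$ in the resolution of $L_w$. It therefore gives a morphism $L_w\to L_v[1-d]$.

Thus the spaces $\Ext^*_A(\nabla(v),\nabla(w))$ form the graded category $k\Gamma^*$. The signs disappear if we take the products of arrows as a basis. By (Q4) and (G1), the Ringel dual $R$ is gentle and its standard modules have Ext-category $k\Gamma^*$. Lemma \ref{reconstruct} gives $\Gamma(R)\cong\Gamma^*$.

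Assertion (3) follows from (1) and (2).
\end{proof}

\begin{Example}
Let $\Gamma$ consist of two words $1\,2$, one of degree $0$ and one of degree $1$. Then $A(\Gamma)$ has the words $1\,2\,1$ and $2$. It is the Auslander algebra of $k[x]/(x^2)$.

Now let $\Gamma$ consist of two words $1\,2\,3$, each with degrees $0,1$. Then $A(\Gamma)$ has two words $3\,1\,2$. Its quiver has double arrows, so it is of infinite representation type.

In both cases $\Gamma\cong\Gamma^*$, so both algebras are Ringel self-dual.
\end{Example}

\section{Applications and classification}\label{applications}

We begin with Nakayama algebras. They may have relations of any length, so we compute their tilting modules directly. The result is then used in the proof of Theorem \ref{thmD}.

\subsection{Nakayama algebras}\label{nakayama}

Let $A$ be a connected non-simple quasi-hereditary Nakayama algebra with $n$ vertices. By (Q1), $n\geq2$. In this subsection we label the vertices by consecutive integers, modulo $n$ in the cyclic case, so that $P(v)$ has composition factors $v,v+1,\dots$ from the top. We write $\prec$ for the total order of the quasi-hereditary structure.

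For integers $a\leq b$, let $[a,b]$ be the uniserial module with factors $a,\dots,b$, if it exists. Write $\Delta(v)=[v,r(v)]$ and $\nabla(v)=[l(v),v]$. Since $T(v)$ is uniserial, (Q4) gives
\begin{equation}\label{tilting}
T(v)=[l(v),r(v)].
\end{equation}

An arrow $v\to v+1$ is \emph{descending} if $v\succ v+1$, that is, if $\Delta(v)$ is not simple. Otherwise it is \emph{ascending}. A \emph{slope} is a maximal path of arrows of one kind. A \emph{peak} is a vertex where an ascending arrow is followed by a descending one, and a \emph{valley} is a vertex where the opposite happens.

A vertex is a \emph{node} if the path of length two through it is zero. It is \emph{open} if every concatenation at this vertex of two non-zero paths is non-zero.

\begin{Lemma}\label{valley}
If the Ringel dual $R$ is a Nakayama algebra, then every valley of $A$ is a node.
\end{Lemma}
\begin{proof}
Suppose that $v$ is a valley and that $[v-1,v+1]$ exists. If $v-1$ and $v+1$ are the same vertex, then $n=2$ and this vertex is maximal, contradicting (Q1). Passing to $A^{op}$ if necessary, we may thus assume that $v-1\succ v+1$.

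Then $M=\rad\Delta(v-1)=[v,r(v-1)]$ has length at least two. Its composition factors are pairwise distinct and smaller than $v-1$. Let $u$ be the largest of them. Then $l(u)=v$ and $r(u)\geq r(v-1)$. By \eqref{tilting} we obtain morphisms
\[
f\colon T(u)\twoheadrightarrow S(v)=T(v),\qquad g\colon T(u)\twoheadrightarrow M\subseteq\rad T(v-1).
\]
The map $g$ does not factor through $f$, because $M$ is not simple. The map $f$ does not factor through $g$, because every morphism $T(v-1)\to S(v)$ kills the radical. So the indecomposable projective $\End_A(T)$-module $\Hom_A(T(u),T)$ is not uniserial.
\end{proof}

\begin{Lemma}\label{nakdual}
Assume that every valley of $A$ is a node. The following assertions hold.
\begin{enumerate}[(a)]
\item Every peak of $A$ is open.
\item The algebra $R$ is a Nakayama algebra on the same labelled quiver, with the same relations inside each slope. The peaks of $A$ are nodes of $R$, and the valleys of $A$ are open in $R$.
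\end{enumerate}
\end{Lemma}
\begin{proof}
No non-zero path passes through a valley. So $\Delta(v)=P(v)$ if a descending arrow starts at $v$, and $r(v)=v$ otherwise. Dually, $\nabla(v)=I(v)$ if an ascending arrow ends at $v$, and $l(v)=v$ otherwise. For a peak $v$, the existence of the module \eqref{tilting} now gives (a).

For (b), consider a descending arrow $v\to v+1$. Then $l(v)<v+1=l(v+1)$. If another descending arrow follows, then $r(v)\leq r(v+1)$, since $\rad P(v)$ is a quotient of $P(v+1)$. Otherwise $r(v)=v+1=r(v+1)$. Ascending arrows are dual. Hence $l$ and $r$ are non-decreasing, and along each arrow at least one of them increases.

A basis of $\Hom_A([a,b],[c,d])$ is indexed by the representatives $[a,b]$ of the first module with $c\leq a\leq d\leq b$. A composite of basis maps is the corresponding basis map if that exists, and is zero otherwise. Therefore the basis maps $T(w)\to T(v)$ correspond to the representatives $w\geq v$ with $l(w)\leq r(v)$. So $R$ is the Nakayama algebra in which the path from $v$ to $w>v$ is non-zero if and only if
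\begin{equation}\label{nonzero}
l(w)\leq r(v).
\end{equation}

Inside a descending slope, \eqref{nonzero} says that $w\leq r(v)$. Inside an ascending slope it says that $l(w)\leq v$. In both cases it says that the path is non-zero in $A$.

If a peak $p$ satisfies $v<p<w$, then $r(v)\leq p-1$ and $l(w)\geq p+1$, so the path is zero in $R$. Finally, suppose that a valley $q$, but no peak, lies strictly between $v$ and $w$. Then $r(v)\leq q\leq l(w)$. So \eqref{nonzero} holds exactly when the paths from $v$ to $q$ and from $q$ to $w$ are both non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
In $\Nak(B_1,\dots,B_{2s})$ the slopes are the $B_i$, the valleys are nodes and the peaks are open. If a descending arrow starts at $v$, then the factors of $P(v)$ strictly decrease, so $\Delta(v)=P(v)$ contains $S(v)$ once. Otherwise $\Delta(v)=S(v)$. In that case $\rad P(v)$ is filtered by larger simple standard modules, followed by $\Delta(p)=P(p)$ if $P(v)$ reaches the next peak $p$. So the algebra is quasi-hereditary.

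By Lemma \ref{nakdual}, its Ringel dual is $\Nak(B_2,\dots,B_{2s},B_1)$. The standard modules determine, and are determined by, the set of descending arrows. Hence two algebras of this form are equivalent if and only if their sequences differ by an even cyclic shift. Self-duality is therefore the same as invariance under an odd shift.

Now let $A$ be any connected non-simple Ringel self-dual Nakayama algebra. By Lemmas \ref{valley} and \ref{nakdual}, its valleys are nodes and its peaks are open. If its quiver is cyclic, it is thus of the above form. If its quiver is linear, then an equivalence with $R$ fixes every vertex, by Lemma \ref{nakdual}(b). This is impossible, because each arrow is descending for exactly one of $A$ and $R$.
\end{proof}

\subsection{Obstructions for gentle algebras}

By Subsection \ref{slots}, an isomorphism $\Gamma\to\Gamma^*$ is a permutation $\psi$ of the slots that commutes with $\rho$ and $\iota$, preserves weights, and exchanges in-slots with out-slots. Every odd power of $\psi$ has the same properties. We call $\psi$ a \emph{symmetry} if, in addition, its order is a power of two. By Theorem \ref{thmA}, $A(\Gamma)$ is Ringel self-dual if and only if $\Gamma$ has a symmetry.

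\begin{Prop}\label{obstruction}
Let $\Gamma$ be a connected diagram with a symmetry $\psi$ of order $N$. The following assertions hold.
\begin{enumerate}[(a)]
\item The group $\langle\psi\rangle$ acts freely on the slots and on the arrows, and $N\geq2$.
\item If $\psi$ fixes a vertex, then $N=4$.
\item If $\psi$ preserves a face with pair $(m,\ell)$, then $m\equiv N/2$ and $\ell\equiv0\pmod N$. In particular, this holds for every pair of odd multiplicity in $\phi(\Gamma)$.
\item If the underlying graph of $\Gamma$ has exactly one cycle, then $\psi$ preserves each face.
\end{enumerate}
\end{Prop}
\begin{proof}
(a) The group generated by $\rho$ and $\iota$ is transitive on the slots. So a power of $\psi$ fixing one slot is the identity. Odd powers exchange the types of slots and change the degree of every arrow. An even power fixing an arrow fixes its in-slot.

(b) On the four slots of a fixed vertex, $\psi$ commutes with the $4$-cycle $\rho$ and exchanges types. So it acts there as $\rho^{\pm1}$. Now apply (a).

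(c) A face without free slots would give an oriented cycle, so $m\geq1$. The $2m$ free slots of the face alternate in type, and $\psi$ rotates them by an odd number $c$ of steps. By (a), $N=2m/\gcd(c,2m)$. Hence $2m/N$ is odd. Since the action is free and preserves weights, $N$ divides $\ell$. Finally, a $2$-group acting on an odd number of faces fixes one of them.

(d) Each face defines a closed walk in the underlying graph. Deleting leaves one at a time shows that there are two faces, and that their walks go once around the cycle in opposite directions. If $\psi$ exchanged them, it would act on the cycle as a reflection. Then $\psi^2$ would fix an arrow, so $N=2$. But a reflection fixes a vertex or an arrow of the cycle, contradicting (b) or (a).
\end{proof}

\subsection{Constructions of Ringel self-dual gentle algebras}\label{constructions}

The first construction shows that self-duality puts no restriction on the quotients $A_j$.

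\begin{Prop}\label{double}
Let $A$ be a connected quasi-hereditary gentle algebra with $n$ vertices and $a$ arrows. There is a connected Ringel self-dual gentle algebra $A'$ with $2n$ vertices and $2a+2$ arrows such that $A'_n$ is equivalent to $A$.
\end{Prop}
\begin{proof}
Put $\Gamma=\Gamma(A)$, and let $\psi$ exchange the two copies of each slot in $\Gamma\sqcup\Gamma^*$. Choose a sink of $\Gamma$, with out-slots $y$ and $y'$. Add an arrow of degree $0$ from $y$ to $\psi y'$ and an arrow of degree $1$ from $y'$ to $\psi y$. The result is a connected diagram $\Gamma'$ with symmetry $\psi$.

Put $A'=A(\Gamma')$, numbering the vertices of $\Gamma$ first. The first $n$ steps in Proposition \ref{backward} produce the same prefixes for $\Gamma'$ as for $\Gamma$. So $A'_n=A(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Theorem \ref{thmA} and Proposition \ref{forward}, we must decide when there is a connected diagram with $n$ vertices, $a$ arrows and a symmetry.

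Suppose that one exists. Connectedness gives $a\geq n-1$. The diagram has $2n-a$ words, and no word repeats a letter, so $a\leq2n-2$. By Proposition \ref{obstruction}(a), the order $N$ of the symmetry divides $a$, so $a$ is even. If $n$ is odd, then the symmetry fixes a vertex, so $N=4$.

Conversely, let $n$ and $a$ satisfy the conditions. Assume first that $n$ is even. Then $n/2-1\leq a/2-1\leq n-2$. Doubling some arrows of a linear quiver gives a connected diagram with $n/2$ vertices and $a/2-1$ arrows. Now apply Proposition \ref{double}.

Assume next that $n$ is odd. For $n=1$ take the algebra $k$. Otherwise write $a=4b$, so that $2b+1\leq n\leq4b+1$. Take two directed paths, each with vertices at the levels $-b,\dots,b$. Choose a set of levels $J=-J$ containing $0$ with $|J|=4b+2-n$. Identify the two vertices at each level in $J$. This quiver is connected and acyclic, and it has $n$ vertices and $a$ arrows.

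Let $\psi$ reflect the levels, keeping the two paths when it goes from the positive side to the negative side and exchanging them in the other direction. Then $\psi$ reverses the arrows, and $\psi^2$ exchanges the two paths. Distribute the arrows over slots at the negative levels compatibly with $\psi^2$, letting $\psi^2$ act as $\rho^2$ at an identified vertex. Transport these choices to the positive levels by $\psi$. At level $0$, choose an incoming arrow $\alpha$ and place $\alpha,\psi\alpha,\psi^2\alpha,\psi^3\alpha$ in this cyclic order. Give the arrows degree $0$ on the negative side and degree $1$ on the positive side. Then $\psi$ is a symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $A$ be a Ringel self-dual algebra in the given derived equivalence class. By (G1) and (G2), it is a connected gentle algebra with one cycle. By Propositions \ref{forward} and \ref{obstruction}, both pairs $(m,\ell)$ of its invariant satisfy $v_2(m)<v_2(\ell)$. By (G3) this excludes type $\widetilde A_{p,q}$. For $\Lambda(r,s,t)$ it says that
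\[
v_2(r+t)<v_2(t),\qquad v_2(s-r)<v_2(s).
\]
These inequalities are equivalent to $v_2(r)<v_2(t)$ and $v_2(r)<v_2(s)$.

Conversely, assume these inequalities and put $N=2^{v_2(r)+1}$. Then $N\mid t$, and we can write $s=Nb$ and $r=Nc+N/2$ with $0\leq c\leq b-1$. Let $B$ be a linear Nakayama algebra with $b$ arrows and $c$ relations, all of length two. By Theorem \ref{thmB}, the algebra $\Nak(B,\dots,B)$ with $N$ copies of $B$ is Ringel self-dual. It is gentle, and its quiver is an oriented cycle of length $s$ with $r$ zero relations. Its invariant is $\{(r,0),(s-r,s)\}$.

Its diagram has a symmetry $\psi$. By Proposition \ref{obstruction}(c) and (d), $\psi$ preserves both faces and has order $N$. Choose a free slot in the first face. To each of the $N$ slots in its orbit attach a new vertex by a single arrow, with degrees alternating along the orbit. The result is a diagram with one cycle, and $\psi$ extends to a symmetry of it.

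Each new vertex replaces one free slot of the first face by three, and adds $d+(1-d)=1$ to its weight. So the first pair increases by $(N,N)$ and the second is unchanged. After $t/N$ such steps we have a diagram $\Gamma$ with a symmetry and with $\phi(\Gamma)=\{(r+t,t),(s-r,s)\}$. The algebra $A(\Gamma)$ is Ringel self-dual. By (G2) and (G3), it is derived equivalent to $\Lambda(r,s,t)$.
\end{proof}

\subsection{Open questions}

The classification of all Ringel self-dual algebras remains open. Two next cases are the following.
\begin{itemize}
\item Which string algebras, and more generally which monomial algebras, are Ringel self-dual?
\item Which derived equivalence classes of gentle algebras with at least two cycles contain a Ringel self-dual algebra? Proposition \ref{obstruction} gives necessary conditions.
\end{itemize}

\end{document}
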